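# Vector Resonant Relaxation Beyond the Loop Expansion: A Convergent Closure with Error Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector Resonant Relaxation reorients stellar orbits around a supermassive black hole through a purely quadratic dynamics. The best available prediction for its correlation functions is the one-loop Martin–Siggia–Rose closure of Flores and Fouvry, whose error is known only from simulations and reaches 20% on the skewness. We construct a sequence of finite linear closures for the isotropic problem and prove that (i) it converges to every exact $n$-point $n$-time correlation function, on any bounded time interval and faster than any power of its order; (ii) each closure supplies a computable bound on its own error; (iii) it also gives the leading finite-$N$ correction, including the skewness of even triangles, which the one-loop closure sets to zero. At small angular scales, we obtain closed forms valid to all loop orders for the two-point function and for three families of triangles. All results are analytical. We end with the limitations of the approach.

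## I. Introduction

Fluids, plasmas and self-gravitating systems obey evolution equations with a quadratic non-linearity. Without a linear term or forcing, these read

$$\partial_t\varphi_a=\tfrac12\gamma_{abc}\,\varphi_b\varphi_c .\tag{1}$$

Each correlation function is then driven by the next one, and no small coupling justifies stopping the hierarchy [1]. Vector Resonant Relaxation (VRR) [2] is a clean example.

Flores and Fouvry applied the Martin–Siggia–Rose (MSR) formalism [3] to isotropic VRR, first at bare order [4] and then at one-loop order [5]. Their main result is a prediction of the three-time skewness that agrees with $N$-body measurements to between 4% and 20%. Three difficulties remain. The error can only be found by running simulations. The loop expansion is not known to converge, and one two-loop iteration is estimated in [5] to take $10^{10}$ hours. Finally, the measured $N^{-1/2}$ skewness of even triangles is not predicted.

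The closest rigorous work is that of Duerinckx and Jabin [6]. For a tagged particle among smoothly interacting vortices on the torus, they prove weak convergence to an infinite hierarchy on Fock space. Their main theorem gives no rate and no finite closure, and they expect the generator to lack self-adjointness. White-noise solutions of the Euler equation, and their approximation by point vortices, were constructed in [7,8].

In this work, we close the VRR hierarchy with an error that is bounded explicitly and can be made arbitrarily small. Several ingredients are classical: Hermite expansions of turbulent fields [9] and of Liouville equations [10], residual bounds for Galerkin methods [11], and Lindeberg's replacement method [12]. The new step is an estimate on all derivatives of the VRR flow, uniform over a family of stationary laws that joins the $N$-body ensemble to white noise.

Section II recalls the model, and Section III presents the closure. Section IV gives the small-scale closed forms. Section V discusses finite $N$, the error of the one-loop closure, and limitations. Section VI concludes. Longer proofs are in the appendices.

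## II. Isotropic VRR

We use the single-population model of [5]. The orientations $\mathbf n_1,\dots,\mathbf n_N$ are initially independent, with the uniform probability law $\mu$ on the unit sphere. For $a=(\ell,m)$ with $\ell\ge1$, let $\chi_a=\sqrt{4\pi}\,Y_a$ be the real harmonics, orthonormal for $\mu$. With $C_0=N/4\pi$, the normalised fluctuations are

$$\xi_a=\varphi_a/\sqrt{C_0}=N^{-1/2}\sum_i\chi_a(\mathbf n_i).\tag{2}$$

The couplings $\mathcal J_\ell\ge0$ vanish unless $\ell$ is even and $2\le\ell\le\lambda$. This covers both the quadrupolar model ($\lambda=2$) and the multipole models of [5]. With $\kappa_\ell=\sqrt N\mathcal J_\ell/4\pi$, the particles follow

$$\dot{\mathbf n}=\mathbf n\times\nabla\psi,\qquad \psi=\sum_b\kappa_{\ell_b}\xi_b\chi_b .\tag{3}$$

Writing $\{f,g\}=\mathbf n\cdot(\nabla f\times\nabla g)$, Eq. (1) becomes

$$\dot\xi=X[\xi]\,\xi,\qquad X[f]=\sum_bf_bX_b,\qquad X_b=-\kappa_{\ell_b}\{\chi_b,\cdot\}.\tag{4}$$

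In components, $(X_b)_{ac}=-\sqrt{4\pi}\,\kappa_{\ell_b}E_{abc}$. The Elsasser coefficients $E_{abc}=\int Y_a\{Y_b,Y_c\}\,d\mathbf n$ are fully antisymmetric. They vanish unless $(\ell_a,\ell_b,\ell_c)$ is a triangle with odd sum. We call $q$ the finite vector of those $\xi_b$ with $\kappa_{\ell_b}>0$. It stays bounded, because antisymmetry conserves the energy $\sum_b\kappa_{\ell_b}\xi_b^2$.

Time is measured in units of the coherence time $T_{\rm c}$ [13], so that $\frac12\sum_\ell\ell(\ell+1)(2\ell+1)\kappa_\ell^2=1$. Equivalently,

$$\sum_bX_b^2=\Delta,\tag{5}$$

with $\Delta$ the Laplacian on the sphere. Equation (4) is then independent of $N$.

The MSR formalism describes white noise, for which the $\xi_a(0)$ are independent standard Gaussians. Appendix A shows that Eq. (4) has a global flow for such data, and that this law is stationary. We write $\langle\cdot\rangle$ for the average and $\|F\|^2=\langle F^2\rangle$. Our target is

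$$M=\langle Z\rangle,\qquad Z=\xi_{a_1}(t_1)\cdots\xi_{a_n}(t_n),\tag{6}$$

with $t_1=0$ and $|t_j|\le T$. For $n=2$, this is the normalised correlation $C_\ell/C_0$. For $n=3$, it is the skewness.

Throughout, $\Theta=(1+T)^2$. The letter $B$ denotes a constant that depends only on the interaction spectrum, $n$ and the $\ell_{a_j}$. It may change from line to line.

## III. The closure

### A. Closed equations

Polynomials in $\xi$ evolve under the Liouville operator

$$\mathcal L=\sum_{a,b,c}(X_b)_{ac}\,\xi_b\xi_c\,\partial_a=\sum_{a,b,c}(X_b)_{ac}\,(\alpha_b+\alpha_b^\dagger)\,\alpha_c^\dagger\alpha_a .\tag{7}$$

Here, $\alpha_a=\partial_a=\partial/\partial\xi_a$ and $\alpha_a^\dagger=\xi_a-\partial_a$ are the ladder operators of the Hermite polynomials. The term $\alpha_c\alpha_a$ drops out by antisymmetry. Stationarity makes $\mathcal L$ antisymmetric.

Let $V_{p,\Lambda}$ be the space of polynomials of degree at most $p$ in the modes $\ell\le\Lambda$, and let $\Pi$ be the orthogonal projector onto it. We take $p\ge1$ and $\Lambda\ge\ell_*=\max(\lambda,\ell_{a_1},\dots,\ell_{a_n})$. In the Hermite basis, $\mathsf L=\Pi\mathcal L\Pi$ is a finite, sparse, antisymmetric matrix, read off Eq. (7). With $s_j=t_{j+1}-t_j$, the closure is

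$$G_n=\xi_{a_n},\qquad G_j=\Pi\,\xi_{a_j}e^{s_j\mathsf L}G_{j+1},\qquad M^{p,\Lambda}=\langle G_1\rangle .\tag{8}$$

It only requires the solution of linear differential equations with constant coefficients. There is no fixed-point search, and $e^{s\mathsf L}$ is orthogonal, so the prediction is bounded at all times.

### B. Error bound and convergence

The terms discarded in Eq. (8) are measured by

$$\epsilon_j=\Big|\int_0^{s_j}\big\|(1-\Pi)\mathcal L\,e^{s\mathsf L}G_{j+1}\big\|\,ds\Big|,\qquad \epsilon_j'=\big\|(1-\Pi)\,\xi_{a_j}e^{s_j\mathsf L}G_{j+1}\big\|.\tag{9}$$

These involve only norms of polynomials that the closure itself provides. We set

$$\mathcal E^{p,\Lambda}=\sum_{j=1}^{n-1}\sqrt{(2j-1)!!}\;\epsilon_j+\sum_{j=2}^{n-1}\sqrt{(2j-3)!!}\;\epsilon'_j .\tag{10}$$

**Result 1.** *For all modes, times and orders,*

$$|M-M^{p,\Lambda}|\le\mathcal E^{p,\Lambda}.\tag{11}$$

*The error on $C_\ell/C_0$ is also at most $\epsilon_1^2$. For $p=\Lambda=K$,*

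$$\mathcal E^{K,K}\le\varepsilon_K:=\exp\Big[B\Theta-\frac{(\ln K)^2}{B\Theta}\Big].\tag{12}$$

This is the main result of the paper. It is proved in Appendices B and C.

*Skewness.* For any triangle and any three times, the exact skewness lies within $\epsilon_1+\sqrt3\,\epsilon_2+\epsilon_2'$ of the prediction. This interval contains no unknown constant.

*Stopping rule.* One may raise $K$ until Eq. (10) falls below a chosen tolerance. Equation (12) guarantees that this happens, even at times longer than $T_{\rm c}$.

### C. Correspondence with loop orders

**Result 2.** *If $\Lambda\ge\ell_*+(p-1)(\lambda-1)$, the Taylor series of $M$ and $M^{p,\Lambda}$ in the $s_j$ agree through total order $2p+1-n$.*

Indeed, a Taylor coefficient of order $r$ is a matrix element, between $\xi_{a_1}$ and $\xi_{a_n}$, of a chain of $r$ operators $\mathcal L$ and $n-2$ multiplications. The closure inserts projectors in this chain. If $r+n-2\le2p-1$, each projector has at most $p-1$ operators on one of its sides. Each operator raises the degree by at most one, and the harmonic bound by at most $\lambda-1$. The projector therefore acts as the identity on that side.

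The $k$-loop MSR closure omits vertex diagrams with $2k+3$ or more vertices. It thus reproduces the skewness through order $t^{2k+2}$ and $C_\ell$ through order $t^{2k+3}$. The same holds here with $p=k+2$.

For the quadrupolar model and the scales $\ell\le4$ studied in [5], two-loop Taylor accuracy is reached with $(p,\Lambda)=(4,7)$. This is a linear system of $\binom{67}{4}=766\,480$ unknowns, before any use of isotropy. Its cost is linear in the number of timesteps, whereas the two-loop scheme of [5] scales with the eighth power.

## IV. Results at small scales

We now take the quadrupolar model and let $\ell\to\infty$, with $A_\ell=\ell(\ell+1)$. All time differences are at most $\tau_0/\ell$, for an arbitrary fixed $\tau_0$. This is the timescale on which mode $\ell$ decorrelates. The remainders below are uniform in this range, and no closure is made. Proofs are in Appendix D.

### A. Two-point correlation

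**Result 3.** *With $\tau=\sqrt{A_\ell}\,t$,*

$$\frac{C_\ell(t)}{C_0}=e^{-\tau^2/2}\Big[1+\frac{\tau^4(9-\tau^2)}{24A_\ell}\Big]+O(\ell^{-4}).\tag{13}$$

The leading Gaussian is the ansatz of [13]. It is the random sweeping law of turbulence [14,15]. To our knowledge, the correction is new. It includes the self-consistent evolution of the torque and the non-Gaussian statistics of a star's displacement.

### B. Three-point correlation

As in [5], we factor $E_{abc}=E^L_{\ell_a\ell_b\ell_c}E^{\Delta M}_{abc}$ and write the skewness as $E^{\Delta M}_{abc}S^L_{\ell_a\ell_b\ell_c}(t_1,t_2,t_3)$. For each triangle, let $g=-\sqrt{4\pi/15}\,E^L$.

**Result 4.** *With $\tau=\sqrt{A_\ell}\,(t_3-t_2)$,*

$$S^L_{2,\ell,\ell+1}=gA_\ell^{-1/2}\big[\tau\,e^{-\tau^2/2}+O(\ell^{-1})\big],\tag{14a}$$

$$S^L_{1,\ell,\ell}=gA_\ell^{-3/2}\big[\tfrac1{12}\tau^3(2+\tau^2)\,e^{-\tau^2/2}+O(\ell^{-1})\big],\tag{14b}$$

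$$S^L_{3,\ell,\ell}=gA_\ell^{-3/2}\big[\tfrac2{21}\tau^3(3-\tau^2)\,e^{-\tau^2/2}+O(\ell^{-1})\big].\tag{14c}$$

*Triangles.* Up to ordering, these families continue the four triangles (122), (232), (133) and (333) of [5] to small scales.

*Vanishing bare vertex.* The bare closure predicts zero for Eqs. (14b) and (14c), so these signals come entirely from the dressing of the vertex. The limiting profile in Eq. (14b) keeps its sign for $\tau>0$. That of Eq. (14c) changes sign at $\tau=\sqrt3$.

## V. Discussion

### A. Dependence on $N$

Let $M_N$ be the average of $Z$ in the $N$-body ensemble, and let $\mathcal A_{abc}=\int\chi_a\chi_b\chi_c\,d\mu$. We view $Z$ as a function of $\xi(0)$.

**Result 5.** *One has*

$$\big|M_N-M-N^{-1/2}M'\big|\le\frac{e^{B\Theta}}{N},\qquad M'=\frac16\sum_{a,b,c}\mathcal A_{abc}\langle\partial_a\partial_b\partial_cZ\rangle .\tag{15}$$

*Replacing $Z$ by the polynomial $G_1$ of Eq. (8), with $p=\Lambda=K$, changes $M'$ by at most $\varepsilon_K$. If $\sum_j(\ell_{a_j}+1)$ is even, then $M'=0$. If it is odd, then $M=0$.*

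The proof is in Appendix E.

*Odd triangles.* Their skewness, like the two-point function, is independent of $N$ up to $O(1/N)$.

*Even triangles.* Their skewness is $N^{-1/2}M'+O(1/N)$, and the closure predicts its full time dependence.

This accounts for both scalings measured in [5].

### B. Error of the one-loop closure

The diagram count of Kraichnan's random oscillator [16] locates a term that the one-loop closure misses. The $t^6$ term of $C_\ell$ contains six bare vertices. A vertex is of order $\ell$ only on the line carrying the large harmonic. The part proportional to $A_\ell^3$ thus comes from six vertices on that line, paired by three $\ell=2$ correlations.

The $X_b$ commute at leading order in $\ell$, so all 15 pairings have equal weight, in agreement with Eq. (13). The bare closure keeps the 5 non-crossing pairings. The one-loop closure keeps 14, because the pairing (14)(25)(36) needs the irreducible two-loop vertex. As $\ell\to\infty$, its Taylor series therefore departs from the exact one by $\tau^6/720$, however fine the discretisation.

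### C. Limitations

We have not evaluated Eq. (8) numerically. In particular, we have not determined the order at which Eq. (10) drops below the measured one-loop error for $\ell\le4$ and $t\sim T_{\rm c}$. The dimension of $V_{K,K}$ grows quickly, and a self-consistent closure may be more accurate at late times than a linear one of the same Taylor order.

Each finite closure is quasi-periodic, and Eq. (12) is not uniform in $T$. Equations (13) and (14) are asymptotic, and we claim no particular accuracy for them at $\ell=3$.

## VI. Conclusion

Every correlation function of isotropic VRR can be obtained to arbitrary accuracy from finite linear equations, with an error bound that needs no simulation. The same equations give the leading effect of the non-Gaussian initial conditions. At small scales, the two- and three-point functions take closed forms. Two directions follow.

*Smaller bases.* The proof of Eq. (11) holds for any finite-dimensional polynomial space containing the constants and the observed modes. The residuals could therefore guide an adaptive choice of basis.

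*Late times.* A bound uniform in $T$ would need information on mixing, which the present argument does not use.

## Appendix A: Flow and stationary laws

### 1. Norms

For integers $j\ge2$, let

$$w_j(\ell)=(1+\ell/j)^{-j},\qquad |f|_j^2=\sum_aw_j(\ell_a)^2f_a^2 .$$

This is a norm on the Sobolev space $H^{-j}$. Since $\omega^2=\sum_\ell(2\ell+1)w_2(\ell)^2$ is finite, white noise lies in $H^{-2}$ almost surely. The vector $\chi(\mathbf n)=(\chi_a(\mathbf n))_a$ has $|\chi(\mathbf n)|_2=\omega$. The weights satisfy

$$e^{-\ell}\le w_{j+1}\le w_j,\qquad \ell\,w_{j+1}\le e(j+1)w_j,\qquad|\partial_\ell\ln w_j|\le\min(1,j/\ell).$$

The matrix $X_b$ only connects $\ell$ to $\ell'$ with $|\ell-\ell'|<\lambda$, through blocks of norm at most $B\ell$. The symmetric part of $w_jX_bw_j^{-1}$ has these blocks multiplied by $\sinh\ln[w_j(\ell)/w_j(\ell')]$, which is at most $Bj/\ell$ in modulus. Hence, with $(\cdot,\cdot)_j$ the scalar product of $|\cdot|_j$,

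$$|X_bf|_{j+1}\le Bj|f|_j,\qquad|(f,X_bf)_j|\le Bj|f|_j^2,\qquad|f_a|\le e^{\ell_a}|f|_j .\tag{A1}$$

### 2. Flow

Take $\xi^0\in H^{-2}$, acting on functions by $\xi^0(f)=\sum_a\xi^0_af_a$. Following the Lagrangian approach of [17], consider

$$\dot\Phi=\sum_b\xi^0(\chi_b\circ\Phi)\;\mathbf u_b\circ\Phi,\qquad \mathbf u_b=\kappa_{\ell_b}\mathbf n\times\nabla\chi_b,\qquad\Phi_0=\mathrm{id}.$$

The right-hand side is a continuous polynomial in $(\xi^0,\Phi)\in H^{-2}\times C^2(S^2,\mathbb R^3)$. Picard's theorem gives a unique local solution, smooth in $\xi^0$. It is the area-preserving flow of the smooth field $\sum_bq_b(t)\mathbf u_b$, and

$$\xi_a(t)=\xi^0(\chi_a\circ\Phi_t)\tag{A2}$$

solves Eq. (4). Since $q$ is bounded, the solution is global. For particle data, it reproduces Eq. (3).

Let $R(t)=|\xi(t)|_2$, and let $U(t,s)$ be the propagator of the linear equation $\dot f=X[\xi(t)]f$. Equation (A1) gives, first for smooth $f$ and then by density,

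$$|U(t,s)f|_j\le\exp\Big(Bj\Big|\int_s^tR\Big|\Big)|f|_j .\tag{A3}$$

### 3. Stationarity

We call *admissible* the law of a finite sum

$$\xi^0=\sigma W+\sum_i\nu_i\,\chi(\mathbf n_i),\qquad\sigma^2+\sum_i\nu_i^2\le1 .$$

Here, the weights are deterministic, $W$ is white noise, the $\mathbf n_i$ are uniform, and all are independent. Every admissible law is stationary and satisfies

$$\langle e^{rR}\rangle\le e^{r\omega+r^2\omega^2/2}\qquad(r\ge0).\tag{A4}$$

For $\sigma=0$, the weighted particles follow Eq. (3). This flow has zero divergence on the product of spheres, because $\nabla\cdot\mathbf u_b=0$ and $\mathbf u_b\cdot\nabla\chi_b=0$. Stationarity follows. Moreover, $\langle R\rangle\le\omega$, and moving particle $i$ changes $R$ by at most $2\omega|\nu_i|$. The bounded-differences inequality [18] gives Eq. (A4).

For $\sigma\ne0$, we replace $\sigma W$ by $m$ particles of weight $\sigma/\sqrt m$. By the central limit theorem in Hilbert space, the law converges weakly in $H^{-2}$ as $m\to\infty$. Stationarity passes to the limit because Eq. (A2) is continuous in $\xi^0$. Equation (A4) passes by Fatou's lemma.

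Finally, let $I=\int_{-T}^TR\,dt$. Jensen's inequality and stationarity yield

$$\langle e^{rI}\rangle\le\langle e^{2rTR}\rangle\le e^{Br^2\Theta}\qquad(r\ge1).\tag{A5}$$

## Appendix B: Regularity in the initial condition

### 1. Derivatives

Let $z_k(t)$ be the $k$th Taylor coefficient in $\theta$ of the solution starting from $\xi^0+\theta f$. By Eq. (A2), testing $z_k$ involves at most $k+2$ derivatives of the test function. Thus $|z_k|_{k+2}$ is locally bounded. Equation (4) gives

$$\dot z_k=X[\xi]z_k+X[z_k]\xi+\sum_{i=1}^{k-1}X[z_i]z_{k-i},\tag{B1}$$

with $z_1(0)=f$ and $z_k(0)=0$ for $k\ge2$. By Eq. (A1), for $j\ge3$,

$$|X[z]\xi|_j\le|X[z]\xi|_3\le BR\,|z|_j,\qquad|X[z_i]z_{k-i}|_{k+2}\le Bk\,|z_i|_{i+2}|z_{k-i}|_{k-i+2}.$$

We apply Duhamel's formula with Eq. (A3), and then Grönwall's lemma. For $k=1$, this gives

$$|z_1(t)|_j\le e^{BjI}|f|_j\qquad(j\ge3).\tag{B2}$$

For $t\ge0$, set $\eta_k=|z_k|_{k+2}\exp(-Bk\int_0^tR)$. The same argument gives $\eta_1\le|f|_2$ and

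$$\eta_k(t)\le Bk\int_0^t\sum_{i=1}^{k-1}\eta_i\,\eta_{k-i}\,ds\qquad(k\ge2).$$

Since $i!(k-i)!\le(k-1)!$, induction yields $\eta_k\le k!\,(Bt)^{k-1}|f|_2^k$. Negative times are treated identically. By polarisation, the $k$th derivative, as a multilinear form on $H^{-2}$, obeys

$$|D^k\xi_a(t)|_{\rm op}\le e^{\ell_a}k^k\,k!\,(BT)^{k-1}e^{BkI}.$$

Leibniz's rule, Hölder's inequality and Eqs. (A4) and (A5) now give, for every admissible law,

$$\big\langle|D^kZ|_{\rm op}^2\big\rangle\le e^{Bk^2\Theta}\qquad(k\ge1).\tag{B3}$$

Next, take $f$ supported on $\ell>K$ in Eq. (B2). Since $w_j(K)\le(j/K)^j$, we find in the same way

$$\sum_{\ell_c>K}\|\partial_cZ\|^2\le e^{Bj^2\Theta}K^{-2j}\qquad(j\ge3).\tag{B4}$$

### 2. Hermite tails

We return to white noise. Let $\Pi_K$ project onto $V_{K,K}$, and let $Z^{(m)}$ be the Hermite component of $Z$ of degree $m$. Since $\partial_c$ is a lowering operator, Eq. (B3) implies

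$$\sum_{m\ge k}\frac{m!}{(m-k)!}\|Z^{(m)}\|^2=\sum_{c_1,\dots,c_k}\|\partial_{c_1}\cdots\partial_{c_k}Z\|^2\le\omega^{2k}e^{Bk^2\Theta}.$$

For $m>K\ge k$, the factorial ratio is at least $(K/k)^k$. This controls the components of degree above $K$. The components involving a mode $\ell>K$ have total squared norm at most the left-hand side of Eq. (B4). Therefore

$$\|(1-\Pi_K)Z\|^2\le e^{Bk^2\Theta}K^{-k}\qquad(k\ge3),$$

the case $K<k$ being trivial. Choosing $k=3+\lfloor\ln K/(4B\Theta)\rfloor$ gives

$$\|(1-\Pi_K)Z\|\le\varepsilon_K .\tag{B5}$$

Up to a change of $B$, the form of $\varepsilon_K$ is preserved by multiplication by fixed powers of $K$ or $T$. It is also preserved by fixed shifts of $K$ and by summation over $K'\ge K$.

## Appendix C: Proof of Result 1

### 1. Error bound

Let $\mathcal U(t)F=F(\xi(t))$. By stationarity, $\mathcal U(t)$ is unitary. For $G(s)=e^{s\mathsf L}G(0)$ in $V_{p,\Lambda}$, differentiating $\mathcal U(t-s)G(s)$ gives

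$$\mathcal U(t)G(0)-G(t)=\int_0^t\mathcal U(t-s)\,\rho(s)\,ds,\qquad\rho=(1-\Pi)\mathcal LG .\tag{C1}$$

Let $Z_j$ be the product of the first $j$ factors of $Z$, and set $m_j=\langle Z_{j-1}\,\mathcal U(t_j)G_j\rangle$. Then $m_n=M$ and $m_1=M^{p,\Lambda}$. With $\tilde G_j=e^{s_j\mathsf L}G_{j+1}$,

$$m_{j+1}-m_j=\big\langle Z_j\,\mathcal U(t_j)[\mathcal U(s_j)G_{j+1}-\tilde G_j]\big\rangle+\big\langle Z_{j-1}\,\mathcal U(t_j)[(1-\Pi)\xi_{a_j}\tilde G_j]\big\rangle .$$

Each factor of $Z_j$ is a standard Gaussian, so Hölder's inequality gives $\|Z_j\|^2\le(2j-1)!!$. The two square brackets have norms at most $\epsilon_j$ and $\epsilon'_j$. For $j=1$, the last term vanishes because constants belong to $V_{p,\Lambda}$. Summing over $j$ proves Eq. (11).

For $C_\ell/C_0$, take $G(0)=\xi_a$. Since $\rho$ is orthogonal to $V_{p,\Lambda}$, Eq. (C1) shows that the error equals

$$\int_0^t\big\langle[\mathcal U(s-t)\xi_a-G(s-t)]\,\rho(s)\big\rangle\,ds .$$

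The map $\xi\mapsto-\xi$ reverses time, so $\|\rho(s)\|$ is even in $s$. The square bracket thus has norm at most $\epsilon_1$, and the error is at most $\epsilon_1^2$.

### 2. Convergence

On $V_{K,K}$, multiplication by a mode has norm at most $2\sqrt{K+1}$. The operator $\sum_{a,c}(X_b)_{ac}\alpha_c^\dagger\alpha_a$ acts on at most $K$ tensor factors, with norm at most $BK$ on each. Hence $\|\mathcal L\Pi_K\|\le BK^{5/2}$.

Define the exact counterparts of Eq. (8) by $F_n=\xi_{a_n}$ and $F_j=\xi_{a_j}\mathcal U(s_j)F_{j+1}$, so that $F_1=Z$. We prove $\|G_j-F_j\|\le\varepsilon_K$ by downward induction, starting from $G_n=F_n$.

Set $F(s)=\mathcal U(s)F_{j+1}$, $G(s)=e^{s\mathsf L}G_{j+1}$ and $d=G-\Pi_KF$. For a fixed polynomial $H$, stationarity gives $\partial_s\langle HF\rangle=-\langle(\mathcal LH)F\rangle$. Using $\langle(\mathcal Ld)\,d\rangle=0$, we obtain

$$\tfrac12\partial_s\|d\|^2=\langle(\mathcal Ld)(F-G)\rangle=\langle(\mathcal Ld)(1-\Pi_K)F\rangle .$$

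The function $F(s)$ is a product of modes at times $O(T)$, so Eq. (B5) applies to it. Thus $\|d\|$ changes at a rate at most $BK^{5/2}\varepsilon_K$. It follows that $\|G(s)-F(s)\|\le\varepsilon_K$ for $s$ between $0$ and $s_j$. The identity

$$G_j-\Pi_KF_j=\Pi_K\,\xi_{a_j}[G(s_j)-F(s_j)],$$

together with Eq. (B5), closes the induction.

Both $\mathcal L$ and $\xi_{a_j}$ map $V_{K-\lambda,K-\lambda}$ into $V_{K,K}$. The norms in Eq. (9) are therefore at most

$$BK^{5/2}\big(\|G-F\|+\|(1-\Pi_{K-\lambda})F\|\big)\le\varepsilon_K .$$

This proves Eq. (12).

## Appendix D: Small scales

Here $\kappa=\kappa_2=1/\sqrt{15}$, and $|q|$ is conserved. With $\mathbf n=(x,y,z)$, we have $\psi=\sum_bq_b\psi_b$, where the $\psi_b=\kappa\chi_b$ are

$$xz,\qquad yz,\qquad xy,\qquad\tfrac12(x^2-y^2),\qquad(3z^2-1)/\sqrt{12}.$$

Random remainders are understood in every $L^r$ norm with $r<\infty$. The time derivatives of $q$ are polynomials in $\xi$, so all their moments are finite and stationary.

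### 1. Reduction to transport

Let $\ell_a$ be fixed, $\ell_b=\ell$ and $|\ell_c-\ell|\le1$. We place the time origin at $t_2$ and use Gaussian integration by parts, $\langle\xi_bF\rangle=\langle\partial_bF\rangle$. Equation (B1) gives

$$\partial_b\xi_c(t)=U_{cb}(t,0)+\int_0^t\big(U(t,s)X[\partial_b\xi(s)]\,\xi(s)\big)_c\,ds .$$

By Eqs. (B2) and (A5), $\partial_bq(s)$ and $\partial_b\xi_a(s)$ are $O(\ell^{-j})$ for every $j$. Estimating the integral in $|\cdot|_3$ shows that it is $O(\ell^{3-j})$. Up to errors smaller than any power of $1/\ell$, we conclude that

$$\langle\xi_b(t_2)\xi_c(t_3)\rangle\simeq\langle U_{cb}\rangle,\qquad\langle\xi_a(t_1)\xi_b(t_2)\xi_c(t_3)\rangle\simeq\langle\xi_a(t_1)U_{cb}\rangle,\tag{D1}$$

with $U=U(t_3,t_2)$. From now on, we take $t_3=-t_2=t/2$.

### 2. Two-point function

Let $\mathbf n(s)$ be a tracer that starts uniformly and follows Eq. (3). Since $\Phi_s$ preserves area, the pair $(\xi,\mathbf n)$ is stationary. Set $\mathbf v=\dot{\mathbf n}$ and $u=|\mathbf v|^2$, evaluated at $s=0$. By Eq. (5), $\mathbf v$ is a standard two-dimensional Gaussian, so $\langle u^k\rangle=2^kk!$. Taylor's formula gives

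$$\zeta:=A_\ell\,|\mathbf n(t/2)-\mathbf n(-t/2)|^2=\tau^2u+\frac{\tau^4}{12A_\ell}\,\mathbf v\cdot\ddot{\mathbf v}+O(A_\ell^{-2}).\tag{D2}$$

By isotropy and the addition theorem, $\langle U\rangle$ acts on harmonic $\ell$ as the average of the Legendre polynomial

$$P_\ell\big(\mathbf n(t/2)\cdot\mathbf n(-t/2)\big)=\sum_{k\ge0}\frac{\pi_k}{k!^2}\Big(-\frac\zeta4\Big)^k,\qquad\pi_k=\prod_{j=0}^{k-1}\Big(1-\frac{j(j+1)}{A_\ell}\Big).\tag{D3}$$

With $\sigma_k=(k^3-k)/3$, one has $|\pi_k-1+\sigma_k/A_\ell|\le(\sigma_k/A_\ell)^2$. For $k\le\ell+1$, this is Bonferroni's inequality. For larger $k$, it holds because $\pi_k=0$ and $\sigma_k\ge A_\ell$.

The resulting series and their first two derivatives in $\zeta$ are $O(e^{2\sqrt\zeta})$. Both $\zeta$ and $\tau^2u$ are bounded by a constant times $|q|^2$. We may therefore insert Eq. (D2) and average term by term, with total error $O(A_\ell^{-2})$.

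It remains to compute $\langle u^{k-1}\mathbf v\cdot\ddot{\mathbf v}\rangle$. Write $\psi=\frac12\mathbf n\cdot Q\mathbf n$ with $Q$ symmetric and traceless, so that $\mathbf v=\mathbf n\times Q\mathbf n$. By isotropy, we may condition on $\mathbf n=(0,0,1)$ and $\mathbf v=(0,v,0)$. This means $Q_{13}=v$ and $Q_{23}=0$. Then

$$\dot{\mathbf v}=\big(v(Q_{33}-Q_{22})-\dot Q_{23},\;\;vQ_{12}+\dot Q_{13},\;\;-v^2\big),$$

where $Q_{12}$ and $Q_{33}-Q_{22}$ are centred, with variances 1 and 4.

The derivative $\dot q_b=\xi(\{\psi,\chi_b\})$ is linear in the modes $\ell=1,3$. Given $q$, it is centred with variance $15\int\{\psi,\psi_b\}^2d\mu$. This quadratic form in $q$ has mean 6 by Eq. (5), and does not involve $q_b$. We have

$$\{yz,xz\}=z(1-2z^2),\qquad15\int z^2(1-2z^2)^2d\mu=\tfrac{11}7 .\tag{D4}$$

The conditional variances of $\dot Q_{13}$ and $\dot Q_{23}$ are thus $6-\frac{11}7=\frac{31}7$ and $\frac{31}7+\frac{11}7u$. Hence

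$$\langle|\dot{\mathbf v}|^2\mid u\rangle=u^2+\tfrac{46}7u+\tfrac{62}7,\qquad\langle(\mathbf v\cdot\dot{\mathbf v})^2\mid u\rangle=u^2+\tfrac{31}7u .$$

For $k\ge1$, stationarity of $\langle u^{k-1}\mathbf v\cdot\dot{\mathbf v}\rangle$ gives

$$\langle u^{k-1}\mathbf v\cdot\ddot{\mathbf v}\rangle=-\big\langle u^{k-1}|\dot{\mathbf v}|^2+2(k-1)u^{k-2}(\mathbf v\cdot\dot{\mathbf v})^2\big\rangle=-(4k+11)\,2^kk! .$$

The average of Eq. (D3) is therefore

$$\sum_k\frac{(-\tau^2/2)^k}{k!}\Big[1-\frac{k^3-k}{3A_\ell}-\frac{\tau^2k(4k+11)}{12A_\ell}\Big]+O(A_\ell^{-2}).$$

The two corrections sum to $e^{-\tau^2/2}/(24A_\ell)$ times $\tau^6-6\tau^4$ and $15\tau^4-2\tau^6$, respectively. This proves Eq. (13).

### 3. Three-point function

Let $X=X[\xi(0)]$, with time derivatives $\dot X$ and $\ddot X$. Operator remainders are measured on harmonics $\ell+O(1)$. We use three facts: transport operators are orthogonal; conjugation by them maps smooth vector fields to smooth vector fields; and a product of $k$ vector fields is $O(\ell^k)$.

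*Propagator.* In the interaction picture, $e^{-tX/2}Ue^{-tX/2}$ is the time-ordered exponential, over $|s|\le |t|/2$, of the vector field

$$e^{-sX}\big(X[\xi(s)]-X\big)e^{sX}=s\dot X+\tfrac12s^2\ddot X+s^2[\dot X,X]+O(s^3).$$

In its second Dyson term, the leading part is $\frac12(\int s\,ds)^2\dot X^2=0$, and the rest is $O(t^5\ell^2)$. The third-order remainder is $O(t^6\ell^3)$. Moving $e^{tX/2}$ to the left costs $O(t^4\ell)$, so

$$U=e^{tX}\Big(1+\frac{t^3}{24}\ddot X+\frac{t^3}{12}[\dot X,X]\Big)+O(\ell^{-3}).\tag{D5}$$

Comparison with the two-point result gives $\langle e^{tX}\rangle=e^{-\tau^2/2}+O(\ell^{-1})$. In addition, $\partial e^{tX}/\partial q_b=e^{tX}\int_0^te^{-sX}X_be^{sX}ds$. The last integral is $tX_b$ plus a vector field of size $O(t^2)$, whose $q$-derivatives are also $O(t^2)$. Gaussian integration by parts then yields, up to $O(\ell^{-1})$,

$$\langle q_be^{tX}\rangle=e^{-\tau^2/2}\,tX_b,\qquad\langle q_bq_ce^{tX}\rangle=e^{-\tau^2/2}(\delta_{bc}+t^2X_bX_c).\tag{D6}$$

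For any mode $a$, define $\tilde X_a=-\kappa\{\chi_a,\cdot\}$. Its matrix elements are $(\tilde X_a)_{cb}=gE^{\Delta M}_{abc}$. By the Wigner–Eckart theorem and Eq. (D1), $S^L/g$ is, up to negligible terms, the proportionality factor between the relevant blocks of $\langle\xi_a(t_1)U\rangle$ and $\tilde X_a$.

*Case $\ell_a=2$.* Here $\xi_a(t_1)=q_a+O(\ell^{-1})$, so that

$$\langle\xi_a(t_1)U\rangle=te^{-\tau^2/2}X_a+O(\ell^{-1}).$$

Let $h_\ell$ be the sum of the squared matrix elements of the five $X_a$ from $\ell$ to $\ell+1$. Equation (5) gives $h_\ell+h_{\ell-1}=(2\ell+1)A_\ell$ with $h_0=0$, whence $h_\ell=\ell(\ell+1)(\ell+2)$. At least one of these blocks thus has norm of order $\ell$. This proves Eq. (14a).

*Cases $\ell_a=1,3$.* Changing the sign of all odd-$\ell$ modes reverses time and fixes $q$. Under this map, $\xi_a$, $\ddot\xi_a$ and $\xi_a\ddot q$ are odd, so their means given $q$ vanish. The mean of $\dot\xi_a$ given $q$ also vanishes, because $\{\psi,\psi\}=0$. Therefore $\langle\xi_a(t_1)\mid q\rangle=O(\ell^{-3})$.

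In the $t^3$ terms of Eq. (D5), we may replace $\xi_a(t_1)$ by $\xi_a(0)$ at a cost $O(\ell^{-3})$. Only the commutator $[\dot X,X]=\{\{\dot\psi,\psi\},\cdot\}$ then contributes. Let $[\cdot]_2$ be the projection on $\ell=2$. Equation (4) gives $\langle\xi_a\dot\psi\mid q\rangle=\kappa[\{\chi_a,\psi\}]_2$. With Eq. (D6),

$$\langle\xi_a(t_1)U\rangle=\frac{t^3}{12}e^{-\tau^2/2}\,\mathcal O_a+O(\ell^{-3}),\tag{D7}$$

where

$$\mathcal O_a=\kappa\sum_{b,c}(\delta_{bc}+t^2X_bX_c)\{H_{bc},\cdot\},\qquad H_{bc}=\big\{[\{\chi_a,\psi_b\}]_2,\psi_c\big\}.$$

We choose $m_a=0$, so that $\chi_a=f(z)$, and compare the expectations of $\mathcal O_a$ and $\tilde X_a$ in the harmonic $(x+iy)^\ell$. Its density is proportional to $(1-z^2)^\ell$, with zero mean and variance $O(1/\ell)$ in $z$. Both operators are axisymmetric. At leading order in $\ell$, each acts on this harmonic as multiplication by a function of $z$ that is smooth away from the poles. Up to $O(1)$, their expectations are therefore the values of these multipliers at $\mathbf n=(1,0,0)$.

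At that point, $\{H,\cdot\}$ acts as $-i\ell\,\partial_zH$. Among the $\psi_b$, only $xz$ has a non-zero $z$-derivative there. Thus $t^2X_bX_c$ reduces to $-\tau^2$ for $\psi_b=\psi_c=xz$, and to zero otherwise.

The normalisation of $f$ cancels in the ratio, so we take $f=z$ or $f=5z^3-3z$. We have $\{f,xz\}=f'\,yz$ and $\{f,xy\}=f'\cdot(y^2-x^2)$. Since $yz(7z^2-3)$ and $(y^2-x^2)(7z^2-1)$ are $\ell=4$ harmonics,

$$[\{f,xz\}]_2=\beta_1\,yz,\qquad[\{f,xy\}]_2=\beta_2\,(y^2-x^2).$$

Here $(\beta_1,\beta_2)=(1,1)$ for $\ell_a=1$, and $(\frac{24}7,-\frac67)$ for $\ell_a=3$.

By Eq. (D4), $H_{bb}=\beta_1z(1-2z^2)$ for both $|m_b|=1$ modes. Similarly, $H_{bb}=-2\beta_2z(1-z^2)$ for both $|m_b|=2$ modes, and $H_{bb}=0$ for $m_b=0$. Up to $O(\ell^{-1})$, the ratio of the expectations is

$$\frac{\beta_1\tau^2-2\beta_1+4\beta_2}{f'(0)}=\begin{cases}2+\tau^2,&\ell_a=1,\\ \frac87(3-\tau^2),&\ell_a=3.\end{cases}$$

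Inserting this in Eq. (D7) proves Eqs. (14b) and (14c).

## Appendix E: Proof of Result 5

*Replacement.* Let $W_1,\dots,W_N$ be independent white noises, and set

$$\Xi_i=N^{-1/2}\Big(\sum_{j<i}\chi(\mathbf n_j)+\sum_{j>i}W_j\Big).$$

Averaging over both the particles and the noises, we have the telescoping sum

$$M_N-M=\sum_i\Big\langle Z\big(\Xi_i+N^{-1/2}\chi(\mathbf n_i)\big)-Z\big(\Xi_i+N^{-1/2}W_i\big)\Big\rangle .$$

We expand both terms to third order about $\Xi_i$. Every point on the two Taylor segments has an admissible law. By Eq. (B3) and the Cauchy–Schwarz inequality, each remainder is at most $e^{B\Theta}N^{-2}$ on average.

The vectors $\chi(\mathbf n_i)$ and $W_i$ are independent of $\Xi_i$, are centred, and have the same covariance. The third moments of $W_i$ vanish. Hence

$$M_N-M=\frac1{6N^{3/2}}\sum_i\langle\Psi(\Xi_i)\rangle+O(e^{B\Theta}/N),\qquad\Psi(\xi)=\int D^3Z(\xi)\big[\chi(\mathbf n)^{\otimes3}\big]\,d\mu .$$

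The derivatives of $\Psi$ also obey Eq. (B3). By the same argument at second order, replacing one particle of $\Xi_i$ by white noise changes $\langle\Psi\rangle$ by at most $e^{B\Theta}N^{-3/2}$. Restoring the missing $i$th term changes it by at most $e^{B\Theta}N^{-1/2}$. Thus $\langle\Psi(\Xi_i)\rangle=6M'+O(e^{B\Theta}N^{-1/2})$, which proves Eq. (15).

*Closure.* We have $|\mathcal A_{abc}|\le\sqrt{2\ell_a+1}$. The average $\langle\partial_a\partial_b\partial_c(Z-G_1)\rangle$ is the scalar product of $Z-G_1$ with a Hermite polynomial of norm at most $\sqrt6$. Let $\ell$ be the largest of the three harmonics. For $\ell\le K$, this average is at most $\sqrt6\,\|Z-G_1\|\le\varepsilon_K$, by Appendix C. For $\ell>K$, it is at most $\sqrt6\,\|(1-\Pi_{\ell-1})Z\|\le\varepsilon_\ell$. The number of terms grows polynomially with $\ell$, so their weighted sum is at most $\varepsilon_K$.

*Parity.* Since $E_{abc}$ is supported on odd triangles, the map $\xi_a\mapsto(-1)^{\ell_a+1}\xi_a$ commutes with the flow. It preserves white noise and multiplies $Z$ by $(-1)^{\sum_j(\ell_{a_j}+1)}$. Since $\mathcal A_{abc}$ is supported on even triangles, the same map reverses the sign of $\sum\mathcal A_{abc}\partial_a\partial_b\partial_c$. Both selection rules follow.
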